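\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}

\begin{document}

\begin{abstract}
We prove the sharp form of Schur's lemma for quaternionic contact Einstein manifolds of dimension seven. Contrary to a statement in the literature, the qc-scalar curvature need not be constant, even on the sphere. It satisfies a Weierstrass equation, and we classify all structures for which it is not constant: locally, in both the quaternionic and the paraquaternionic case, and globally for complete qc manifolds. In addition, we find all qc-Einstein structures conformal to a given one. Finally, we determine what happens when Duchemin's integrability condition is dropped.
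\end{abstract}

\title[The sharp Schur lemma in dimension seven]
{The sharp Schur lemma for seven dimensional quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures were introduced by Biquard \cite{Biq} as the conformal infinities of quaternionic K\"ahler metrics. A qc manifold is called qc-Einstein when the horizontal Ricci tensor of its Biquard connection is a pointwise multiple of the horizontal metric. Ivanov, Minchev and Vassilev \cite[Theorem 4.9]{IMV} proved that the qc-scalar curvature $Scal$ of such a manifold is constant if the dimension is at least eleven. The same holds for paraquaternionic contact (pqc) manifolds, whose horizontal metric is neutral \cite[Theorem 8.2]{TIZ}. Both results leave out dimension seven, where the contracted Bianchi identity gives no information.

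The main theorem of \cite{IMV2} asserts that $Scal$ is constant on every seven dimensional qc-Einstein manifold. \emph{This assertion is false.} Let $\eta^0$ be the standard 3-Sasakian structure of $S^7\subset\mathbb H^2$, and let $\Theta$ be the flat structure of the quaternionic Heisenberg group $\G=\{(q,z)\in\mathbb H\times\R^3\}$. We shall see that the following structures are qc-Einstein:
\begin{align}
\eta_{\alpha,\beta}&=\frac{\eta^0}{\alpha|q_1|^2+\beta|q_2|^2},\quad 0<\alpha<\beta,
&\frac{Scal}{24}&=\frac{6\alpha\beta}{\alpha|q_1|^2+\beta|q_2|^2}-2(\alpha+\beta),\label{sphere}\\
\Theta_\beta&=\frac{\Theta}{\beta(1+|q|^2)},\quad \beta>0,
&\frac{Scal}{24}&=\frac{6\beta}{1+|q|^2}-2\beta.\label{heis}
\end{align}
The first part of the argument in \cite{IMV2} is correct. It shows that the structure is qc-conformally flat wherever $\nabla Scal\neq0$. The gap is in the last step, which uses the description of the qc-Einstein conformal factors on $\G$ from \cite[Theorem 1.1]{IMV}. In higher dimensions these factors satisfy one linear and one non-linear equation. In dimension seven the non-linear equation is void and there are more solutions, for example $1+|q|^2$.

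The purpose of this paper is to replace the theorem of \cite{IMV2} with the optimal statement, in which all exceptions are listed. The local result covers the pqc case as well. Let $E$ be $\R^4$ in the qc case and $\R^{2,2}$ in the pqc case. For a real cubic $p(x)=4x^3+p_1x+p_0$, let
\[
Z_p=\{(x,y)\in\R\times E:\ |y|^2=p(x),\ (y,p'(x))\neq(0,0)\}
\]
be the smooth part of the hypersurface $|y|^2=p(x)$.

\begin{thrm}\label{t:main}
Let $M$ be a connected qc-Einstein or pqc-Einstein manifold of dimension seven and let $u=-Scal/144$. There is a unique cubic $p(x)=4x^3+p_1x+p_0$ such that the horizontal gradient and Hessian of $u$ satisfy
\begin{equation}\label{weier}
|\nabla u|^2=p(u),\qquad \nabla^2u=\tfrac12p'(u)\,g.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[a)]
\item $Scal$ is constant iff the vertical distribution is integrable, iff $\nabla u$ and $\triangle u$ have a common zero.
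\item If $Scal$ is not constant, then near every point $m$ the structure is conformal to that of the Heisenberg group. Its germ at $m$ is determined up to isomorphism by $p$ and the $SO(E)$-orbit of $(u(m),\nabla u(m))\in Z_p$.
\item Every cubic $p$ of this form and every point of $Z_p$ occur. The corresponding structure is given by the polynomial conformal factor \eqref{model}.
\end{enumerate}
\end{thrm}

Thus, the conclusion of \cite{IMV2} holds as soon as the qc-conformal curvature is non-zero at one point. We call a qc manifold complete if its Carnot-Carath\'eodory distance is complete. This is the case when the associated Riemannian metric is complete.

\begin{thrm}\label{t:complete}
A connected complete qc-Einstein manifold of dimension seven has non-constant qc-scalar curvature iff it is isomorphic to one of the following:
\begin{enumerate}[a)]
\item $(S^7,\eta_{\alpha,\beta})/\Gamma$, where $0<\alpha<\beta$ and $\Gamma\subset Sp(1)^3/\{\pm1\}$ is a finite group acting freely;
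\item $(\G,\Theta_\beta)/\Gamma$, where $\beta>0$ and $\Gamma\subset\R^3\rtimes SO(4)$ is a discrete group acting freely.
\end{enumerate}
The numbers $\alpha,\beta$ are invariants, and only the spaces in a) are compact.
\end{thrm}

In particular, $Scal$ is constant on every compact connected qc-Einstein 7-manifold which is not diffeomorphic to a spherical space form. For $\beta<2\alpha$ the structure \eqref{sphere} has positive qc-Ricci tensor, but its vertical distribution is not integrable and it is not locally homothetic to a 3-Sasakian structure. Hence, the corresponding corollaries in \cite{IMV2} also require the exceptions of Theorem \ref{t:main} to be excluded.

Next, we describe the qc-Einstein structures within a conformal class. Part a) is an analogue of a theorem of Brinkmann \cite{Br} on Einstein 4-manifolds and needs no global assumption. Part b) is the correct seven dimensional form of \cite[Theorem 1.1]{IMV}.

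\begin{thrm}\label{t:conf}
Let $(M,\eta)$ be a connected qc-Einstein manifold of dimension seven and $h>0$ a smooth function.
\begin{enumerate}[a)]
\item If $M$ is not locally qc-conformally flat, then $\frac1{2h}\eta$ is qc-Einstein iff $h$ is constant.
\item If $(M,\eta)$ is an open subset of $(\G,\Theta)$, then $\frac1{2h}\eta$ is qc-Einstein iff $h$ belongs to the fourteen dimensional space of polynomials spanned by \eqref{polys}.
\end{enumerate}
\end{thrm}

As usual, the definition of a seven dimensional qc structure used above includes Duchemin's condition \eqref{reeb}. Without this condition there is still a canonical connection \cite{D}. However, the two forms of the Einstein condition, $Ric=\frac14Scal\cdot g$ and the vanishing of the torsion endomorphisms $T_\xi$, are no longer equivalent.

\begin{thrm}\label{t:duch}
Consider seven dimensional qc structures which are not assumed to satisfy \eqref{reeb}.
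\begin{enumerate}[a)]
\item If $Ric=\frac14Scal\cdot g$ and all $T_\xi$ vanish, then \eqref{reeb} holds, so the above theorems apply.
\item Each of these two conditions alone is satisfied by a local structure which has non-constant $Scal$ and violates \eqref{reeb}, hence is not conformally flat.
\end{enumerate}
\end{thrm}

The proof of Theorem \ref{t:main} starts from the ideas of \cite[Lemma 3.1]{IMV2}. In the qc case, the proportionality of the Hessian of $Scal$ to the metric and the formula for the derivative of its trace are due to that paper. We derive them again from the first Bianchi identity in order to cover both signatures. We then integrate these equations and apply Cartan's method of equivalence.

\begin{conv}
We use the following conventions.
\begin{enumerate}[a)]
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $r,s,t\in\{1,2,3\}$ when used as indices.
\item $X,Y,Z$ are horizontal, $\xi,\xi'$ are vertical and $A,B,C$ are arbitrary vectors. The projections on the two summands of $TM=H\oplus V$ are $[.]_H$ and $[.]_V$.
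\item $e_0,\dots,e_3$ is an orthonormal basis of $H$, and we sum over repeated $e_a$.
\item $\nabla f$ is the horizontal gradient, $\triangle f=\nabla^2f(e_a,e_a)$ and $|X|^2=g(X,X)$.
\item An isomorphism is a diffeomorphism preserving $H$ and $g$.
\end{enumerate}
\end{conv}

\section{Preliminaries}\label{s:prelim}

Details on the material of this section can be found in \cite{Biq,D,IMV,TIZ}. A qc structure on a 7-manifold $M$ is a rank four distribution $H$ with a positive definite metric $g$ such that, locally, $H$ is the kernel of three 1-forms $\eta_s$ with
\[
d\eta_s(X,Y)=2\omega_s(X,Y)=2g(I_sX,Y),\qquad I_s^2=-1,\qquad I_iI_j=I_k.
\]
Except in Section \ref{s:duch}, we also require Duchemin's condition. It asks for vector fields $\xi_s$ dual to the $\eta_s$ such that
\begin{equation}\label{reeb}
d\eta_s(\xi_t,X)+d\eta_t(\xi_s,X)=0.
\end{equation}
These Reeb fields are unique and span the vertical distribution $V$. We equip $V$ with the inner product $\lc\xi_s,\xi_t\rc=\delta_{st}$ and the cross product $\xi_i\times\xi_j=\xi_k$. We have $\mathfrak{so}(H)=\Q\oplus\Lambda^-$, where $\Q$ is spanned by the $I_s$ and $\Lambda^-$ is its centralizer. This orients $H$. A symmetric endomorphism of $H$ commuting with $\Q$ is a multiple of the identity.

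For a pqc structure $g$ is neutral and $I_1^2=I_2^2=-I_3^2=1$. The complex triple $(\sqrt{-1}I_1,\sqrt{-1}I_2,-I_3)$ satisfies the quaternion relations. After the corresponding rescaling of $\eta_s$ and $\xi_s$, the definition in \cite{TIZ} takes exactly the form above. We use such complex triples, and complex orthonormal bases $e_a$, so that the calculations of this section and the next apply to both signatures.

\subsection{The torsion of the Biquard connection}
There is a unique metric connection $\nabla$ on $H$ such that $\nabla_XY-\nabla_YX=[X,Y]_H$ and the torsion endomorphisms $T_\xi X=\nabla_\xi X-[\xi,X]_H$ are symmetric. It preserves $\Q$, and it is transferred to $V$ by the identification $\xi_s\leftrightarrow I_s$. The result is the Biquard connection, or the canonical connection of \cite{TIZ}. Its torsion satisfies
\begin{equation}\label{torsion}
T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s,\qquad T(\xi,X)=T_\xi X.
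\end{equation}
The first of these tensors is parallel, and so are the two products on $V$.

\subsection{The curvature of the Biquard connection}
Let $R=[\nabla,\nabla]-\nabla_{[,]}$ and
\[
Ric(X,Y)=g(R(e_a,X)Y,e_a),\quad Scal=24S=Ric(e_a,e_a),\quad \rho_s(A,B)=\tfrac14g(R(A,B)e_a,I_se_a).
\]
The $\Q$-component of $R(A,B)|_H$ is $\sum_t\rho_t(A,B)I_t$, hence
\begin{equation}\label{RV}
R(A,B)\xi=2\sum_t\rho_t(A,B)\,\xi_t\times\xi.
\end{equation}
The first Bianchi identity reads
\begin{equation}\label{bianchi}
\sum_{cyclic}R(A,B)C=\sum_{cyclic}\big\{T(T(A,B),C)+(\nabla_AT)(B,C)\big\}.
\end{equation}
The structure is qc-Einstein, resp. pqc-Einstein, if $Ric=6Sg$. By \cite[Proposition 4.2]{IMV} and \cite[Theorem 8.2]{TIZ} this holds iff $T_\xi=0$ for all $\xi$. When both signatures are allowed we simply say Einstein.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We first express the torsion and the curvature of an Einstein structure through $u=-S/6$. Then we construct the models, and show that there are no others.

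\begin{lemma}\label{l:structure}
Suppose that all $T_\xi$ vanish and let $\nu=\nabla u$, $\mu=\frac14\triangle u$. Then
\begin{gather}
T(\xi_i,\xi_j)=-S\xi_k+I_k\nu,\qquad R(\xi_i,\xi_j)X=\mu I_kX,\label{s1}\\
R(\xi_i,X)Y-R(\xi_i,Y)X=2\omega_k(X,Y)I_j\nu-2\omega_j(X,Y)I_k\nu,\label{s2}\\
R(X,Y)Z=2S\big[g(Y,Z)X-g(X,Z)Y\big]+W(X,Y)Z,\label{s3}
\end{gather}
where $W$ is a trace-free section of $Sym^2\Lambda^-$. Furthermore,
\begin{equation}\label{s4}
du(A)=g(\nu,[A]_H),\qquad \nabla_A\nu=\mu[A]_H,\qquad d\mu=12u\,du,\qquad W(X,Y)\nu=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $T(\xi_i,\xi_j)=-\Sigma\xi_k+N_k$ with $\Sigma\in End(V)$ and $N_k\in H$. For the triple $(X,Y,\xi)$, identity \eqref{bianchi} is
\begin{equation}\label{b1}
R(X,Y)\xi+R(\xi,X)Y-R(\xi,Y)X=2\sum_t\omega_t(X,Y)T(\xi_t,\xi).
\end{equation}
Its vertical part is $R(X,Y)\xi=-2\sum_t\omega_t(X,Y)\Sigma(\xi_t\times\xi)$. Since $R(X,Y)$ is skew-symmetric, $\lc\Sigma(\xi'\times\xi),\xi\rc=0$ for all $\xi,\xi'$. So every vector is an eigenvector of $\Sigma^*$, that is, $\Sigma$ is a scalar. By \eqref{RV}, $\rho_t=-\Sigma\omega_t$ on $H$. Therefore, the tensor $W$ defined by \eqref{s3} with $\Sigma$ in place of $S$ has $W(X,Y)\in\Lambda^-$. By \eqref{bianchi} for $(X,Y,Z)$, it is an algebraic curvature tensor. Hence it lies in $Sym^2\Lambda^-$, is trace-free and has zero Ricci contraction. It follows that $Ric=6\Sigma g$, so $\Sigma=S$ and \eqref{s3} holds.

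The horizontal part of \eqref{b1} is
\begin{equation}\label{b2}
R(\xi_i,X)Y-R(\xi_i,Y)X=2\omega_k(X,Y)N_j-2\omega_j(X,Y)N_k=:D_i(X,Y).
\end{equation}
As $R(\xi_i,X)$ is skew-symmetric, this is equivalent to
\begin{equation}\label{koszul}
2g(R(\xi_i,X)Y,Z)=g(D_i(X,Y),Z)-g(D_i(Y,Z),X)+g(D_i(Z,X),Y).
\end{equation}
Define $\rho_{ts}\in H$ by $g(\rho_{ts},X)=\rho_t(\xi_s,X)$. With $Y=e_a$ and $Z=I_te_a$, formula \eqref{koszul} gives
\[
\rho_{ti}=\tfrac12I_kI_tN_j-\delta_{kt}N_j-\tfrac12I_jI_tN_k+\delta_{jt}N_k.
\]
In particular,
\begin{equation}\label{b3}
\rho_{ii}=\tfrac12(I_jN_j+I_kN_k),\qquad \rho_{ki}=-\tfrac32N_j-\tfrac12I_iN_k.
\end{equation}
For the triple $(\xi_i,\xi_j,X)$, identity \eqref{bianchi} is
\begin{equation}\label{b4}
R(\xi_i,\xi_j)X+R(\xi_j,X)\xi_i-R(\xi_i,X)\xi_j=T(N_k,X)+(\nabla_XT)(\xi_i,\xi_j).
\end{equation}
By \eqref{RV}, its components along $\xi_i$ and $\xi_k$ are
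\begin{equation}\label{b5}
\rho_{ki}=I_iN_k,\qquad \nabla S=2(\rho_{ii}+\rho_{jj}+I_kN_k).
\end{equation}
The two expressions for $\rho_{ki}$ give $N_j=-I_iN_k$, that is, $I_jN_j=I_kN_k$. Now \eqref{b3} and \eqref{b5} yield $\nabla S=6I_kN_k$. Thus $N_k=I_k\nu$, which proves \eqref{s2} and the first formula in \eqref{s1}.

The horizontal part of \eqref{b4} becomes $R(\xi_i,\xi_j)X=I_kKX$, where $KX=\nabla_X\nu$. So $I_kK$ is skew-symmetric, that is, $K^*=-I_kKI_k$ for every $k$. From $I_iKI_i=I_jKI_j$ we see that $K$ commutes with $I_k$, and then $K^*=K$. Hence $K=\mu\,\mathrm{id}$, which completes the proof of \eqref{s1}.

We now use the Ricci identity $\nabla^2u(A,B)-\nabla^2u(B,A)=-du(T(A,B))$. For the pair $(X,Y)$ it gives $du(\xi)=0$, because $K$ is symmetric. Consequently $\nabla^2u(X,\xi)=0$, and the pair $(\xi,X)$ gives $\nabla_\xi\nu=0$. These are the first two equations in \eqref{s4}. Differentiating the second one, we obtain
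\begin{equation}\label{b6}
R(X,Y)\nu=d\mu(X)Y-d\mu(Y)X.
\end{equation}
The trace of \eqref{b6} is $6Sg(\nu,Y)=-3d\mu(Y)$. Thus, the horizontal derivatives of $\mu-6u^2$ vanish. Since $H$ is bracket generating, $d\mu=12u\,du$. Finally, we insert $d\mu(X)=-2Sg(\nu,X)$ in \eqref{b6} and compare with \eqref{s3} to get $W(X,Y)\nu=0$.
\end{proof}

In the qc case the next lemma is contained in \cite[(5.5), (5.8)]{IMV}. We give a proof, since the counterexamples rest on it.

\begin{lemma}\label{l:conf}
Let $\eta$ be Einstein and $h>0$. The structure $\bar\eta=\frac1{2h}\eta$ is Einstein iff the symmetric part of the horizontal Hessian of $h$ is a pointwise multiple of $g$. In that case
\begin{equation}\label{Sbar}
\bar S=2hS+\triangle h-3h^{-1}|\nabla h|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar g=g/2h$ and $\bar I_s=I_s$. Let $v=\nabla h$, $h_s=dh(\xi_s)$ and $\bar\xi_s=2h\xi_s+I_sv$. The expression
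\[
d\bar\eta_t(\bar\xi_s,X)=d\eta_t(\xi_s,X)+h^{-1}g(\delta_{st}v+I_tI_sv,X)
\]
is skew-symmetric in $s,t$, so the $\bar\xi_s$ are the Reeb fields of $\bar\eta$. By the Ricci identity, the endomorphism $KX=\nabla_Xv$ has the form
\begin{equation}\label{hess}
K=K_0+\tfrac14\triangle h-\sum_th_tI_t,
\end{equation}
with $K_0$ symmetric and trace-free. We compute at a point where the triple $I_s$ has been chosen so that $\nabla I_s=0$. By \eqref{torsion},
\[
[\bar\xi_i,X]=\nabla_{\bar\xi_i}X-\nabla_X\bar\xi_i-T(\bar\xi_i,X)
=\nabla_{\bar\xi_i}X-I_iKX+2g(I_kv,X)\xi_j-2g(I_jv,X)\xi_k.
\]
The projection of $\xi_t$ to $H$ along $\bar V$ is $-I_tv/2h$. Hence, on $H$ we have $\bar\nabla_{\bar\xi_i}=\nabla_{\bar\xi_i}+L_i+\bar T_{\bar\xi_i}$, where
\[
L_iX=-I_iKX+h^{-1}\big[g(I_jv,X)I_kv-g(I_kv,X)I_jv\big].
\]
The symmetric part of $L_i$ is $-\frac12[I_i,K_0]-h_i$. Since $\nabla_{\bar\xi_i}\bar g=-2h_i\bar g$ and $\bar\nabla\bar g=0$, the symmetric part of $L_i+\bar T_{\bar\xi_i}$ is $-h_i$. Therefore $\bar T_{\bar\xi_i}=\frac12[I_i,K_0]$, and these vanish iff $K_0=0$.

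Let $K_0=0$. The $\Q$-component of $L_i$ is $\ell I_i+h_jI_k-h_kI_j$ with $\ell=\frac{|v|^2}{2h}-\frac14\triangle h$. As $\bar\nabla_{\bar\xi_i}I_j=[L_i,I_j]$, we get $\bar\eta_k(\bar\nabla_{\bar\xi_i}\bar\xi_j-\bar\nabla_{\bar\xi_j}\bar\xi_i)=4\ell$. By \eqref{torsion} and \eqref{s1},
\[
\bar\eta_k([\bar\xi_i,\bar\xi_j])=-\bar\eta_k(T(\bar\xi_i,\bar\xi_j))=2hS-h^{-1}|v|^2.
\]
Now \eqref{s1} for $\bar\eta$ gives $-\bar S=4\ell-2hS+h^{-1}|v|^2$, which is \eqref{Sbar}.
\end{proof}

In either signature, the Heisenberg group is $\G=E\times\R^3$ with the forms $\Theta_s=dz_s+g(I_sq,dq)$, where $g$ and $I_s$ are constant on $E$. In the pqc case $z_s$ is taken to be imaginary when $I_s$ is. The Reeb fields are $\partial/\partial z_s$, and the horizontal lifts of the constant vector fields on $E$ are parallel. Thus $T_\xi=0$ and $R=0$. Let $\mathcal P$ be the fourteen dimensional space of real functions in the span of
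\begin{equation}\label{polys}
1,\quad g(w,q),\quad z_s,\quad |q|^2,\quad f_w=|q|^2g(w,q)+2\sum_sz_s\,g(w,I_sq),\quad F=|q|^4+4\sum_sz_s^2\qquad(w\in E).
\end{equation}
We write $O_d$ for terms of order at least $d$ at the origin, where $q$ has weight one and $z$ has weight two.

\begin{lemma}\label{l:models}
If $h\in\mathcal P$, then $\frac1{2h}\Theta$ is Einstein on $\{h>0\}$. For $(x,y)\in Z_p$ and
\begin{equation}\label{model}
h=\frac12-\frac34x|q|^2-\frac14f_y+\frac{9x^2-p'(x)}{32}F,
\end{equation}
this structure has $(u,\nu,\mu)=(x,y,\frac12p'(x))$ at the origin.
\end{lemma}

\begin{proof}
The number $\nabla^2h(X,X)$ is the second derivative of $h$ along the line $\epsilon\mapsto(q+\epsilon X,\,z_s-\epsilon g(I_sq,X))$. We use the identity
\[
g(q,X)g(w,X)+\sum_sg(q,I_sX)g(w,I_sX)=g(q,w)|X|^2.
\]
For the functions \eqref{polys} we find that $\nabla^2h(X,X)$ is $|X|^2$ times
\[
0,\quad0,\quad0,\quad2,\quad6g(w,q),\quad12|q|^2,
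\]
respectively. So Lemma \ref{l:conf} applies. For \eqref{model} we have $3h^{-1}|\nabla h|^2=\frac{27}2x^2|q|^2+O_3$, and \eqref{Sbar} gives
\[
-\bar S/6=x+g(y,q)+\tfrac14p'(x)|q|^2+O_3.
\]
At the origin $2h=1$ and $\nabla h=0$. Hence $\bar V=V$ there, and $\bar\nabla_XY=\nabla_XY$ there by the Koszul formula. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{s4}, $2\mu=12u^2+p_1$ for a constant $p_1$. Then $d|\nu|^2=2\mu\,du$ gives $|\nu|^2=4u^3+p_1u+p_0$ for a constant $p_0$. This proves \eqref{weier}, and the values of $u,\nu,\mu$ at any one point determine $p$.

By \eqref{s1} we have $[\xi_i,\xi_j]_H=-I_k\nu$, so $V$ is integrable iff $u$ is constant. By \eqref{s4}, the pair $(\nu,\mu)$ satisfies a linear homogeneous system of ordinary differential equations along every curve. If it vanishes at one point, it vanishes everywhere. This proves a). Part c) follows from Lemma \ref{l:models}.

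Suppose that $u$ is not constant. By a), it is not constant on any open set, so $|\nu|^2=p(u)$ is non-zero on a dense set. There, the vectors $\nu,I_s\nu$ form a basis of $H$. The endomorphism $W(X,Y)$ commutes with the $I_s$ and annihilates $\nu$. Hence $W=0$ on the dense set, and therefore on $M$.

Let $P\to M$ be the principal $SO(E)$-bundle of orientation preserving isometries $E\to H_m$. Since $V\cong\Q$, it is a reduction of the frame bundle of $M$. The soldering form and the connection form of $\nabla$ define a parallelism
\[
\vartheta:TP\to\mathfrak m=E\oplus\R^3\oplus\mathfrak{so}(E).
\]
Let $\Phi=(u,\nu):P\to\R\times E$, where $\nu$ is written in the given frame. By a), $\Phi$ takes values in the 4-manifold $Z_p$. For $\zeta=(X,\xi,J)\in\mathfrak m$, equations \eqref{s4} show that at a point with $\Phi=(x,y)$
\begin{equation}\label{dPhi}
d\Phi(\vartheta^{-1}\zeta)=\big(g(y,X),\ \tfrac12p'(x)X-Jy\big).
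\end{equation}
If $p'(x)\ne0$, this map has rank four. If $p'(x)=0$, then $y\neq0$ and the image is $\R\times y^\perp$. So $\Phi:P\to Z_p$ is a submersion. The structure functions of $\vartheta$ are constants and components of $T$ and $R$. By \eqref{torsion}, \eqref{s1}--\eqref{s3}, \eqref{koszul} and $W=0$, they are functions of $\Phi$ which depend only on $p$.

Now let $M_1,M_2$ be two such manifolds with the same $p$. The set
\begin{equation}\label{fibre}
\mathcal D=\{(f_1,f_2)\in P_1\times P_2:\ \Phi_1(f_1)=\Phi_2(f_2)\}
\end{equation}
is a closed submanifold. By \eqref{dPhi}, the vector fields $\hat\zeta=(\vartheta_1^{-1}\zeta,\vartheta_2^{-1}\zeta)$, $\zeta\in\mathfrak m$, are tangent to $\mathcal D$. They span an involutive distribution on $\mathcal D$, because the two sets of structure functions agree there. Each leaf is locally the graph of a diffeomorphism which carries $\vartheta_1$ to $\vartheta_2$. Such a map is induced by a local isomorphism from $M_1$ to $M_2$. This proves the second assertion of b). The first follows by taking for $M_2$ the model \eqref{model}.
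\end{proof}

\section{Complete qc-Einstein manifolds}

From now on $g$ is positive definite. We begin with the examples from the Introduction.

\begin{lemma}\label{l:examples}
The structures \eqref{sphere} and \eqref{heis} are complete and qc-Einstein, with the stated scalar curvature. The roots of their cubics are
\begin{equation}\label{roots}
x_1=\tfrac13(\alpha+\beta),\qquad x_2=x_1-\alpha,\qquad x_3=x_1-\beta,
\end{equation}
where $\alpha=0$ in the case \eqref{heis}. The range of $u$ is $[x_3,x_2]$, resp. $[x_3,x_2)$. The automorphism group is $Sp(1)^3/\{\pm1\}$, resp. $\R^3\rtimes SO(4)$.
\end{lemma}

\begin{proof}
We let the $I_s$ act on $\mathbb H^2$ by left multiplication. The horizontal metric of $\eta^0$ and its connection on $H$ are pulled back by the Hopf map from the 4-sphere of curvature four, so $S=2$. The function $\phi=|q_1|^2-|q_2|^2$ is the pull-back of a first spherical harmonic, with $\nabla^2\phi=-4\phi g$ and $|\nabla\phi|^2=4(1-\phi^2)$. Hence $f=\alpha|q_1|^2+\beta|q_2|^2$ satisfies
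\[
\nabla^2f=2(\alpha+\beta-2f)g,\qquad |\nabla f|^2=4(f-\alpha)(\beta-f).
\]
Lemma \ref{l:conf} with $2h=f$ shows that $\eta_{\alpha,\beta}$ is qc-Einstein and
\[
\bar S=2f+4(\alpha+\beta-2f)-\frac{6(f-\alpha)(\beta-f)}f=\frac{6\alpha\beta}f-2(\alpha+\beta).
\]
Thus $u=x_1-\alpha\beta/f$. The squared norm of its gradient with respect to $g/f$ is
\[
4\alpha^2\beta^2f^{-3}(f-\alpha)(\beta-f)=4(u-x_1)(u-x_2)(u-x_3).
\]

On $\G$ we take $2h=\beta(1+|q|^2)$. Now \eqref{Sbar} gives $u=x_1-\beta/(1+|q|^2)$, and the squared norm of the gradient is $4\beta^3|q|^2(1+|q|^2)^{-3}=4(u-x_1)^2(u-x_3)$. Since $\int_0^\infty(1+r^2)^{-1/2}dr=\infty$, the coordinate $q$ is bounded on horizontal curves of bounded length issuing from the origin. Their lengths with respect to $\Theta$ are then bounded, and so is $z$. Hence closed balls are compact and $\Theta_\beta$ is complete.

The two groups act by the automorphisms
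\[
(q_1,q_2)\mapsto(\lambda_0q_1\bar\lambda_1,\lambda_0q_2\bar\lambda_2),\qquad (q,z)\mapsto(\Psi q,\Psi_+z+z_0).
\]
Here $\lambda_0,\lambda_1,\lambda_2\in Sp(1)$, and $\Psi_+$ is the rotation of $\R^3\cong\Q$ induced by $\Psi\in SO(4)$. They act transitively on the part of $P$ lying over the minimum set of $u$, which is $\{q_2=0\}$, resp. $\{q=0\}$. An automorphism preserves $u$ and $\nabla$, and is determined by the image of one frame. So there are no other automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complete}]
By Lemma \ref{l:examples}, the listed spaces are complete and qc-Einstein with non-constant $u$, and $p$ determines $\alpha$ and $\beta$. In case b) the supremum of $u$ is not attained, so these spaces are not compact.

Conversely, let $M_1$ be complete with $u$ non-constant. A $\nabla$-geodesic with horizontal initial velocity stays horizontal and has constant speed, so it is defined for all time. Since $SO(4)$ is compact, the fields $\vartheta_1^{-1}\zeta$ with $\zeta\in E\oplus\mathfrak{so}(4)$ are complete.

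Choose a point $m$ with $\nu\neq0$ and let $x_0=u(m)$, so that $p(x_0)>0$. Along the geodesic from $m$ with initial velocity $\nu/|\nu|$ we have $u''=\frac12p'(u)$ and $u'(0)=\sqrt{p(x_0)}$. Therefore $u'^2=p(u)$. If $p$ had no root larger than $x_0$, then $u$ would tend to infinity in the finite time $\int_{x_0}^\infty p(x)^{-1/2}dx$, which is impossible. Hence $p$ has three real roots and $x_3<x_0<x_2\le x_1$. Their sum is zero, so \eqref{roots} holds with $\alpha=x_1-x_2\geq0$ and $\beta=x_1-x_3>\alpha$. Let $M_2$ be $(S^7,\eta_{\alpha,\beta})$ if $\alpha>0$, and $(\G,\Theta_\beta)$ if $\alpha=0$. It has the same cubic as $M_1$, and its function $u$ takes the value $x_0$. Thus the manifold $\mathcal D$ in \eqref{fibre} is not empty. Let $L$ be one of its leaves.

We claim that the local diffeomorphisms $\pi_l:L\to P_l$, $l=1,2$, are coverings. The fields $\hat\zeta$, $\zeta\in E\oplus\mathfrak{so}(4)$, are complete on $L$, and so are their push-forwards under each other's flows. All of them project to complete fields on $P_l$. At a point $f\in P_l$ the span of these projections contains the vectors $\vartheta_l^{-1}\zeta$ and their brackets. By \eqref{torsion} it equals $T_fP_l$. Choose thirteen of the fields whose projections form a basis at $f$. Let $\hat\psi_\epsilon$ and $\psi_\epsilon$, $\epsilon\in\R^{13}$, be the compositions of their flows on $L$ and on $P_l$. Then $\epsilon\mapsto\psi_\epsilon(f)$ is a chart near $f$, and $(\epsilon,\hat f)\mapsto\hat\psi_\epsilon(\hat f)$, $\hat f\in\pi_l^{-1}(f)$, trivializes $\pi_l$ over this chart. As $P_l$ is connected, the claim follows.

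The connected group $SO(4)$, acting diagonally, preserves $L$, and the maps $\pi_l$ are equivariant. They descend to coverings $L/SO(4)\to M_l$, which induce the same qc structure on $L/SO(4)$. Since $M_2$ is simply connected, we obtain a covering $M_2\to M_1$ which is a local isomorphism. Its deck transformations are automorphisms of $M_2$, and Lemma \ref{l:examples} finishes the proof.
\end{proof}

\section{The qc-Einstein structures in a conformal class}

\begin{proof}[Proof of Theorem \ref{t:conf}]
We begin with a). By Theorem \ref{t:main}, $S$ is constant and $V$ is integrable. As $T_\xi=0$, the metric $g$ and the connection on $H$ are locally the pull-backs of a Riemannian metric on the space of leaves and of its Levi-Civita connection. By \eqref{s3}, this metric is Einstein with Weyl tensor $W$. Einstein metrics are real analytic in harmonic coordinates \cite{DK}. Hence $W$ either vanishes identically or is non-zero on a dense subset of $M$. Inserting \eqref{s3} in \cite[Proposition 4.2]{IV} shows that $W$ is the qc-conformal curvature, whose vanishing is equivalent to local qc-conformal flatness \cite[Theorem 1.2]{IV}. So $W\neq0$ on a dense set.

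Suppose that $\frac1{2h}\eta$ is qc-Einstein and let $v=\nabla h$. By Lemma \ref{l:conf}, the endomorphism $K$ in \eqref{hess} is a section of $\R\oplus\Q$. Hence $\nabla_XK$ commutes with every $J\in\Lambda^-$. In the Ricci identity
\[
R(X,Y)v=(\nabla_XK)Y-(\nabla_YK)X+2\sum_s\omega_s(X,Y)\nabla_{\xi_s}v
\]
we set $X=e_a$ and $Y=Je_a$. Using \eqref{s3}, we obtain
\[
\mathcal W(J)v=Jw,\qquad\text{where}\quad \mathcal W(J)=W(e_a,Je_a),\quad w=2(\nabla_{e_a}K)e_a+4Sv.
\]
Here $\mathcal W$ is a trace-free endomorphism of $\Lambda^-$. At a point where $v\ne0$ we can write $w=cv$ with $c\in\R\oplus\Lambda^-\cong\mathbb H$, and then $\mathcal W(J)=Jc$. As $Jc$ is imaginary for all imaginary $J$, the quaternion $c$ is real. As $\mathcal W$ is trace-free, $c=0$. Thus $W=0$ wherever $v\neq0$. It follows that $v=0$ on a dense set, so $h$ is constant. The converse is clear.

We turn to b). Let $\mathcal S(M)$ be the space of functions on $M\subset\G$ whose symmetrized horizontal Hessian is a pointwise multiple of $g$. By Lemmas \ref{l:conf} and \ref{l:models}, we have to show that $\mathcal S(M)\subset\mathcal P$.

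Assume first that $0\in M$, and let $f\in\mathcal S(M)$. We have $\triangle|q|^2=8$, $\triangle f_w=24g(w,q)$ and $\triangle F=48|q|^2$. So, after subtracting an element of $\mathcal P$, we can assume that
\[
f,\quad\nabla f,\quad\xi_sf,\quad\triangle f,\quad\nabla\triangle f,\quad\triangle^2f
\]
vanish at the origin. By \eqref{hess} the horizontal Hessian vanishes there too, so $|\nabla f|^2=O_4$. Let $U$ be a relatively compact domain in $M$ containing the origin. For small $\epsilon$ the factor $h=\frac12+\epsilon f$ defines a qc-Einstein structure on $U$ with $\bar S=\epsilon\triangle f+O_4$. As in Lemma \ref{l:models}, its invariants $u,\nu,\mu$ vanish at the origin. Theorem \ref{t:main} a) gives $\bar S=0$, that is,
\[
(\tfrac12+\epsilon f)\triangle f=3\epsilon|\nabla f|^2
\]
on $U$ for all small $\epsilon\neq0$. Hence $\triangle f=0$ and $\nabla f=0$, so $f=0$ on $U$, and therefore on $M$. In particular, $\mathcal P=\mathcal S(\G)$ is invariant under the translations of the group. This removes the assumption $0\in M$.
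\end{proof}

\section{The role of Duchemin's condition}\label{s:duch}

In this section we do not assume \eqref{reeb}. Given a complement $V$ to $H$ with basis $\xi_s$ dual to the $\eta_s$, define $\tau_{st}=\tau_{ts}\in H$ by
\[
2g(\tau_{st},X)=d\eta_s(\xi_t,X)+d\eta_t(\xi_s,X).
\]
Let $\tau(X)$ be the symmetric endomorphism of $V$ with matrix $g(\tau_{st},X)$. We recall the following facts from \cite[Section 2]{D}. There is a unique $V$ such that
\begin{equation}\label{norm}
\sum_tI_t\tau_{st}=0,\qquad s=1,2,3.
\end{equation}
For this $V$, the vanishing of $\tau$ is equivalent to Duchemin's condition, and it is a conformally invariant property. We define $\nabla$, $T_\xi$ and $Ric$ as in Section \ref{s:prelim}. The only change in \eqref{torsion} is that now $T(\xi,X)=T_\xi X+\tau(X)\xi$.

\begin{proof}[Proof of Theorem \ref{t:duch} a)]
Since $T_\xi=0$, the horizontal part of \eqref{bianchi} shows that the horizontal curvature is an algebraic curvature tensor. It is Einstein, so it maps $\Lambda^-$ to $\Lambda^-$, see \cite[Chapter 1, H]{Bes}. Thus $R(e_a,Je_a)$ acts trivially on $V\cong\Q$ for every $J\in\Lambda^-$. The vertical part of \eqref{bianchi} for $(X,Y,\xi)$ is
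\[
R(X,Y)\xi=2\sum_t\omega_t(X,Y)[T(\xi_t,\xi)]_V-[\tau(X),\tau(Y)]\xi-(\nabla_X\tau)(Y)\xi+(\nabla_Y\tau)(X)\xi.
\]
We set $X=e_a$, $Y=Je_a$ and take the skew-symmetric part of the resulting endomorphism of $V$. This gives $[\tau(e_a),\tau(Je_a)]=0$. In terms of the rows $\tau_s=(\tau_{s1},\tau_{s2},\tau_{s3})\in H^3$ it reads
\[
\lc J\tau_s,\tau_t\rc=0,\qquad J\in\Lambda^-.
\]
At a given point, we rotate the triple $\eta_s$ so that the Gram matrix $\lc\tau_s,\tau_t\rc$ is diagonal. Let $\mathcal A=\R\oplus\Lambda^-\cong\mathbb H$ act diagonally on $H^3$. The three spaces $\mathcal A\tau_s$ are then mutually orthogonal, and each has dimension zero or four. By \eqref{norm} they lie in the eight dimensional space $\{(X_t):\sum_tI_tX_t=0\}$. So one of the rows vanishes, say $\tau_3=0$. By the symmetry of $\tau$, the other two spaces lie in the four dimensional subspace where $X_3=0$. So a second row vanishes, say $\tau_2=0$. Now \eqref{norm} gives $\tau_{11}=0$, hence $\tau=0$.
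\end{proof}

\begin{proof}[Proof of Theorem \ref{t:duch} b)]
Let $c_1,c_2,c_3$ be functions of a real variable $t$ and let $c=c_1+c_2+c_3$. Choose $a_i>0$ and $b_i$ with $a_i'=(5c_i-2c)a_i$ and $b_i'=a_i/(a_ja_k)$. In coordinates $(t,x_i,y_i)$ put
\[
\eta_i=a_ja_k(dy_i+2x_jdx_k+2b_idx_i),\qquad e^0=dt,\qquad e^i=a_idx_i-c_i\eta_i.
\]
Let $\omega_i=e^0\wedge e^i+e^j\wedge e^k$ and $m_i=c_i(8c_i-3c)-c_i'$. Differentiation gives
\begin{align*}
d\eta_i&=2\omega_i+(c-3c_i)e^0\wedge\eta_i+2c_ke^j\wedge\eta_k-2c_je^k\wedge\eta_j+2c_jc_k\eta_j\wedge\eta_k,\\
de^i&=(3c_i-2c)e^0\wedge e^i-2c_ie^j\wedge e^k+m_ie^0\wedge\eta_i
-2c_i\big(c_ke^j\wedge\eta_k-c_je^k\wedge\eta_j+c_jc_k\eta_j\wedge\eta_k\big).
\end{align*}
Thus $\eta$ is a qc structure with $g=\sum_a(e^a)^2$. For the complement $V=\bigcap_a\ker e^a$ we have
\[
\tau_{ii}=(3c_i-c)e_0,\qquad \tau_{ij}=(c_j-c_i)e_k.
\]
Hence \eqref{norm} holds, and Duchemin's condition is equivalent to $c_1=c_2=c_3$.

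The connection forms, defined by $\nabla e_b=\sum_a\theta^a_be_a$, are
\[
\theta^i_0=(3c_i-2c)e^i+\tfrac12m_i\eta_i,\qquad \theta^j_k=(2c_i-c)e^i-c_i(c_j+c_k)\eta_i.
\]
Indeed, the forms $de^a+\sum_b\theta^a_b\wedge e^b$ vanish on $H\times H$, and their mixed parts define symmetric endomorphisms $T_{\xi_i}$. Up to symmetry, the only entries of these which can be non-zero are
\begin{equation}\label{Tex}
g(T_{\xi_i}e_0,e_i)=-\tfrac12m_i,\qquad g(T_{\xi_i}e_j,e_k)=c_i(c_j-c_k).
\end{equation}
On $H$, the $(i,0)$ and $(j,k)$ entries of $d\theta+\theta\wedge\theta$ are combinations of $e^0\wedge e^i$ and $e^j\wedge e^k$. Therefore $Ric$ is diagonal, with entries $\sum_aK_{ab}$, where $K_{ab}$ is the sectional curvature of the plane spanned by $e_a$ and $e_b$. We find
\[
K_{0i}=2(c_j'+c_k')-17c_i^2+15cc_i-4c^2,\qquad K_{jk}=-2c_i^2-8cc_i+3c^2-13c_jc_k.
\]

The condition $Ric=\frac14Scal\cdot g$ holds when $K_{0i}=K_{jk}$ for all $i$, that is, when
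\[
2(c_j'+c_k')=15c_i^2-23cc_i+7c^2-13c_jc_k.
\]
In this case $Scal=-4c^2-36(c_1c_2+c_2c_3+c_3c_1)$. The system can be solved for the derivatives, so it has a local solution with $(c_1,c_2,c_3)=(1,0,0)$ at $t=0$. At that point $(c_1',c_2',c_3')=(\frac{15}4,-\frac14,-\frac14)$, hence $Scal'=-8$. Since $\tau\neq0$, this is the first example.

For the second example take $c_1=-\frac1{5t}$ and $c_2=c_3=0$ on $t>0$. By \eqref{Tex}, all $T_\xi$ vanish. On the other hand, $\tau\neq0$ and $Scal=\frac2{5t^2}$.
\end{proof}

The choice $c_1=c_2=c_3=1/t$ in the last proof gives $\tau=0$, $T_\xi=0$ and $Ric=-36t^{-2}g$. This is a qc-Einstein structure with $u=t^{-2}$ and $p(x)=4x^3$. It confirms, independently of Section \ref{s:main}, that the qc-scalar curvature need not be constant in dimension seven.

\end{document}
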